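# The sharp threshold and sharp stability for Young's inequality on discrete groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambides and Christ proved that, on a torsion-free discrete group, a triple of functions sufficiently close to equality in Young's inequality is close to a triple of point masses. We show that the exact threshold at which concentration begins is Beckner's constant for the real line, on every nontrivial torsion-free group. We also find the optimal stability exponents and the asymptotically optimal constants. We then remove the torsion-free hypothesis, again with optimal exponents. The main new tool is Pollard's inequality for nonabelian torsion-free groups.

## 1. Introduction

Let $G$ be a discrete group, not necessarily abelian, with identity $e$ and counting measure. Fix $p_1,p_2,p_3\in(1,\infty)$ with $\sum_j1/p_j=2$, and put
$$\theta_j=1-\frac1{p_j}=\frac1{p_j'},\qquad \theta=\min_j\theta_j .$$
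Then $\sum_j\theta_j=1$ and $0<\theta\le1/3$. Write
$$T(f_1,f_2,f_3)=\sum_{x,y\in G}f_1(x)f_2(y)f_3(xy).$$
A triple of complex functions is *normalized* if $\|f_j\|_{p_j}=1$ for each $j$. Young's inequality says that then $|T|\le1$. For a normalized triple define
$$\delta=1-|T(f_1,f_2,f_3)|,\qquad \varepsilon_j=\min_{c\in\mathbb C,\,z\in G}\|f_j-c1_{\{z\}}\|_{p_j}.$$
Thus $\varepsilon_j^{p_j}=1-\|f_j\|_\infty^{p_j}$.

We use one substantial external result, the theorem of Beckner [1] and Brascamp–Lieb [2]. The analogous form on the real line satisfies
$$|T_{\mathbb R}(F_1,F_2,F_3)|\le K_{\mathbf p}\prod_j\|F_j\|_{L^{p_j}(\mathbb R)},\qquad K_{\mathbf p}=\prod_j\left(\frac{p_j^{1/p_j}}{(p_j')^{1/p_j'}}\right)^{1/2}<1,\tag{1}$$
with equality for $F_j(x)=\exp(-p_j'x^2)$. When every $p_j$ equals $3/2$, the constant is $\sqrt3/2$.

### Previous results

Charalambides and Christ [3] proved the following for torsion-free $G$. For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that $\delta\le\delta(\varepsilon)$ forces $\varepsilon_j<\varepsilon$ for all $j$, with concentration points satisfying $z_3=z_1z_2$. Their quantitative form is a power bound with unspecified exponent and constant. They also noted that long intervals in $\mathbb Z$ give normalized triples with $\|f_j\|_\infty\to0$ and $T\to3/4$. Their theorem excludes this behaviour when $3/4$ is replaced by some unspecified constant close to $1$.

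When torsion is allowed, Fournier [6] and Eisner–Tao [5, Proposition 5.4] give qualitative inverse theorems in terms of cosets of compact open subgroups.

Satomi [16] proved Young's inequality with constant $K_{\mathbf p}$ on unimodular groups, provided the two supports have total measure at most that of every open subgroup. On a discrete group no pair of nonzero functions meets this condition. Wu and Yang [19] recently determined the best Young constant on every second countable locally compact group. On discrete groups that constant is $1$, so it says nothing about the threshold or about stability.

For Shannon entropy on *abelian* groups there are related results. Tao [18] and Liu [14] obtain the Gaussian constant in the torsion-free case, and Green, Manners and Tao [7] prove a linear stability theorem.

### New results

**Theorem 1 (sharp threshold).** *If $G$ is torsion-free and $f_j\in\ell^{p_j}(G)$, then*
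$$|T(f_1,f_2,f_3)|\le K_{\mathbf p}\prod_{j=1}^3\|f_j\|_{p_j}+\frac14\prod_{j=1}^3\|f_j\|_\infty .\tag{2}$$
*In particular, a normalized triple with $|T|\ge K_{\mathbf p}+\eta$ has $\|f_j\|_\infty\ge4\eta$ for every $j$. Conversely, every nontrivial torsion-free group carries normalized triples with $T\to K_{\mathbf p}$ and $\max_j\|f_j\|_\infty\to0$.*

**Theorem 2 (sharp stability).** *Let $G$ be torsion-free and let $(f_1,f_2,f_3)$ be normalized.*

*(a) With no smallness assumption on $\delta$,*
$$1-\prod_{j=1}^3\bigl(1-\varepsilon_j^{p_j}\bigr)\le\frac{10\,\delta}{\theta}.\tag{3}$$
*In particular, $\varepsilon_j\le(10\delta/\theta)^{1/p_j}$.*

*(b) If $\delta\le\theta/50$, then each $|f_j|$ has a unique maximum point $z_j$, these points satisfy $z_3=z_1z_2$, and*
$$\sum_{j=1}^3\frac{\varepsilon_j^{p_j}}{p_j}\le\delta+7\left(\frac{10\,\delta}{\theta}\right)^{1+\theta}.\tag{4}$$

*(c) Let $G$ be nontrivial. For every $\mathbf p$, the exponents $p_j$ and the coefficients $1/p_j$ in (4) are optimal, and (3) is false with $10$ replaced by $1$.*

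Consequently the best possible modulus in the main theorem of [3] is
$$\delta(\varepsilon)=(1+o(1))\,\frac{\varepsilon^{p}}{p}\quad\text{as }\varepsilon\to0,\qquad p=\max_jp_j .$$
Also, (3) gives [3, Theorem 1.2] with the explicit linear function $\Lambda(t)=1-\theta(1-t)/20$.

For general groups there are more extremizers. Let $H\le G$ be a finite subgroup, $\chi$ a homomorphism from $H$ to the unit circle, $x_0,y_0\in G$, and $|c_j|=1$. The associated *coset triple* is defined for $h\in H$ by
$$E_1(x_0h)=\frac{c_1\chi(h)}{|H|^{1/p_1}},\qquad E_2(hy_0)=\frac{c_2\chi(h)}{|H|^{1/p_2}},\qquad E_3(x_0hy_0)=\frac{c_3\overline{\chi(h)}}{|H|^{1/p_3}},$$
with each function zero elsewhere. It is normalized and has $|T|=1$.

**Theorem 3 (all discrete groups).** *For every discrete group and every normalized triple there is a coset triple such that*
$$\|f_j-E_j\|_{p_j}\le56\,(\delta/\theta)^{1/\max(2,\,p_j)}\qquad(j=1,2,3).$$
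*For every $\mathbf p$ and $j$, the exponent is optimal in the class of discrete groups.*

Theorems 1 and 2 rest on the following combinatorial result. For finite $A,B\subset G$ let
$$r_{A,B}(z)=\#\{(x,y)\in A\times B:xy=z\}.$$

**Theorem 4 (Pollard's inequality in torsion-free groups).** *If $G$ is torsion-free, $A,B\subset G$ are finite, and $t$ is an integer with $0\le t\le\min(|A|,|B|)$, then*
$$\sum_{z\in G}\min(r_{A,B}(z),t)\ge t\,(|A|+|B|-t).\tag{5}$$

Intervals in $\mathbb Z$ give equality. For abelian torsion-free groups, (5) follows from Pollard's theorem for $\mathbb Z/p\mathbb Z$ [15]; see [8, 9, 11] for other abelian groups. For general torsion-free groups, the case $t=1$ is Kemperman's inequality [12], which is the input used in [3], and the case $t=2$ is due to Dicks and Ivanov [4]. To my knowledge the cases $t\ge3$ are new. For abelian $G$, Theorem 1 needs only Pollard's theorem and Section 3, although I have not seen it stated even for $\mathbb Z$.

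I do not claim that the numbers $1/4$, $10$ and $56$ are optimal. Point masses show that the $1/4$ in (2) cannot be replaced by anything less than $1-K_{\mathbf p}$.

## 2. Proof of Theorem 4

The proof combines a duality argument, atoms in the sense of Hamidoune's isoperimetric method [10], and the equality of left and right multiplicative energies (see [17]).

Put $F_t(A,B)=\sum_z(r_{A,B}(z)-t)_+$. Since $\sum_zr_{A,B}(z)=|A||B|$, inequality (5) is equivalent to
$$F_t(A,B)\le(|A|-t)(|B|-t).\tag{6}$$
This is an equality for $t=0$. Suppose the theorem fails in $G$, and let $t\ge1$ be the least integer for which it fails. Call a pair $(A,B)$ *bad* if $|A|,|B|\ge t$ and (6) fails for this $t$. If $(A,B)$ is bad, then so is $(B^{-1},A^{-1})$.

**Step 1. Every bad pair has $|A|,|B|\ge2t$.**

Let $(A,B)$ be bad, with $a=|A|$ and $b=|B|$. By symmetry it suffices to exclude $a<2t$. Suppose $a<2t$ and set $s=a-t$, so that $0\le s<t$. Let $C=\{z:r_{A,B}(z)>t\}$ and $c=|C|$.

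If $c\le s$, then $r_{A,B}\le b$ gives $F_t(A,B)\le s(b-t)$.

If $c>s$, then by the minimality of $t$, inequality (6) holds for $(A^{-1},C)$ at level $s$. Counting the pairs $(x,y)\in A\times B$ with $xy\in C$ in two ways gives
$$F_t(A,B)+tc=\sum_{y\in B}r_{A^{-1},C}(y)\le sb+F_s(A^{-1},C)\le sb+t(c-s).$$

In both cases $F_t(A,B)\le s(b-t)=(a-t)(b-t)$, contradicting badness.

**Step 2. There is a bad pair $(A,B)$ with**
$$|A\cap gA|\le t-1\quad\text{and}\quad|B\cap Bg|\le t-1\qquad\text{for all }g\ne e.\tag{7}$$

Start with any bad pair $(A_0,B_0)$. For finite $X\subset G$ define
$$\Phi(X)=\sum_z\min(r_{A_0,X}(z),t)-t|X|.$$
This integer-valued function has three properties.

- It is nonnegative. Both $r_{A_0,X}$ and $t$ are at most $|A_0|$, so $\min(r_{A_0,X},t)\ge t\,r_{A_0,X}/|A_0|$.
- It satisfies $\Phi(Xg)=\Phi(X)$.
- It satisfies $\Phi(X\cap Y)+\Phi(X\cup Y)\le\Phi(X)+\Phi(Y)$. This holds because $r_{A_0,X}(z)=|X\cap A_0^{-1}z|$ and $u\mapsto\min(u,t)$ is concave.

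Among finite sets with at least $t$ elements, choose a minimizer $B$ of $\Phi$ of least cardinality. Then $\Phi(B)\le\Phi(B_0)<t(|A_0|-t)$, so $(A_0,B)$ is bad.

Suppose $|B\cap Bg|\ge t$. Since $\Phi(B\cup Bg)\ge\Phi(B)=\Phi(Bg)$, the third property gives $\Phi(B\cap Bg)\le\Phi(B)$. The choice of $B$ then forces $Bg=B$. As $B$ is finite and nonempty, $g$ has finite order, so $g=e$. Thus $B$ satisfies its half of (7).

Now apply the same construction to the bad pair $(B^{-1},A_0^{-1})$. It gives a bad pair $(B^{-1},Y)$ with $|Y\cap Yg|\le t-1$ for $g\ne e$. Put $A=Y^{-1}$. Then $(A,B)$ is bad and satisfies (7), because the condition on $B$ does not involve its partner.

**Step 3. An energy estimate.**

Take the pair from Step 2, with $a=|A|$ and $b=|B|$. For every finite $X$,
$$\sum_{g\ne e}|X\cap gX|^2=\sum_{g\ne e}|X\cap Xg|^2.\tag{8}$$
Indeed, the terms with $g=e$ agree. With those terms included, the two sides count the solutions in $X^4$ of the equivalent equations $x_1x_2^{-1}=x_3x_4^{-1}$ and $x_3^{-1}x_1=x_4^{-1}x_2$.

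Also $\sum_g|X\cap gX|=\sum_g|X\cap Xg|=|X|^2$. Hence (7) and (8) give
$$\sum_{g\ne e}|A\cap Ag|^2\le(t-1)a^2,\qquad\sum_{g\ne e}|B\cap gB|^2\le(t-1)b^2.$$
The equation $xy=x'y'$ is equivalent to $x^{-1}x'=y(y')^{-1}$. Therefore, by Cauchy–Schwarz,
$$\sum_zr_{A,B}(z)^2=ab+\sum_{g\ne e}|A\cap Ag|\,|B\cap gB|\le tab.$$
Finally $(r-t)_+\le r^2/(4t)$ for all real $r$. Together with Step 1 this gives
$$F_t(A,B)\le\frac{ab}4\le(a-t)(b-t).$$
So $(A,B)$ is not bad, a contradiction. ∎

## 3. Proof of Theorem 1

Let $I_a=[-a/2,a/2]\subset\mathbb R$. We first turn (6) into a rearrangement inequality. Lev [13] used Pollard's theorem for a similar purpose in $\mathbb Z/p\mathbb Z$.

**Lemma 5.** *If $A,B,C$ are finite subsets of a torsion-free group, of sizes $a,b,c$, then*
$$T(1_A,1_B,1_C)\le T_{\mathbb R}(1_{I_a},1_{I_b},1_{I_c})+\tfrac14 .$$

*Proof.* The left side counts the solutions of $xyw=e$ in $A\times B\times C^{-1}$. This count is invariant under cyclic permutations of these three sets, and the right side is symmetric in $a,b,c$. So we may assume $c\ge\max(a,b)$.

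Put $\tau=(a+b-c)_+/2$, so that $0\le\tau\le\min(a,b)/2$. The part of $I_a\times I_b$ where $|x+y|>c/2$ consists of two triangles, each of area $\tau^2/2$. Hence
$$T_{\mathbb R}(1_{I_a},1_{I_b},1_{I_c})=ab-\tau^2.$$
If $\tau=0$, the lemma is the trivial bound $T\le ab$. Otherwise let $t$ be an integer nearest to $\tau$. Then $0\le t\le\min(a,b)$, and (6) gives
$$T(1_A,1_B,1_C)=\sum_{z\in C}r_{A,B}(z)\le tc+(a-t)(b-t)=ab-\tau^2+(t-\tau)^2.$$
The last term is at most $1/4$. ∎

To prove (2), we may assume $f_j\ge0$. For $s>0$ the set $\{f_j>s\}$ has finite size $n_j(s)$. Write
$$f_j=\int_0^{\|f_j\|_\infty}1_{\{f_j>s\}}\,ds,\qquad f_j^*=\int_0^{\|f_j\|_\infty}1_{I_{n_j(s)}}\,ds.$$
The function $f_j^*$ on $\mathbb R$ has the same distribution function as $f_j$, so $\|f_j^*\|_{L^{p_j}(\mathbb R)}=\|f_j\|_{p_j}$. Integrating Lemma 5 over the box $\prod_j(0,\|f_j\|_\infty)$ gives
$$T(f_1,f_2,f_3)\le T_{\mathbb R}(f_1^*,f_2^*,f_3^*)+\frac14\prod_j\|f_j\|_\infty .$$
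Now (1) yields (2). The next assertion of the theorem follows because $\|f_j\|_\infty\le1$ for a normalized triple.

For the converse, take $g\ne e$, which has infinite order. Put $f_j(g^n)=N^{-1/p_j}\exp(-p_j'n^2/N^2)$ for $n\in\mathbb Z$, and $f_j=0$ off $\langle g\rangle$. By convergence of Riemann sums, $\|f_j\|_{p_j}$ and $T$ tend as $N\to\infty$ to the corresponding quantities for the extremal Gaussians in (1). Also $\|f_j\|_\infty\to0$. Normalizing completes the proof. ∎

## 4. Proof of Theorem 2

For a normalized triple on any group, $\mu_j=|f_j|^{p_j}$ is a probability distribution on $G$. The functions
$$\pi_1(x,y)=\mu_2(y)\mu_3(xy),\qquad\pi_2(x,y)=\mu_1(x)\mu_3(xy),\qquad\pi_3(x,y)=\mu_1(x)\mu_2(y)$$
are probability distributions on $G\times G$, and
$$|f_1(x)f_2(y)f_3(xy)|=\pi_1^{\theta_1}\pi_2^{\theta_2}\pi_3^{\theta_3}.\tag{9}$$
Set
$$S=\sum_{x,y}(\pi_1\pi_2\pi_3)^{1/3}=T(\mu_1^{2/3},\mu_2^{2/3},\mu_3^{2/3}),\qquad P=\prod_j\|\mu_j\|_\infty=\prod_j(1-\varepsilon_j^{p_j}).$$
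Apply Hölder's inequality to (9) with the weights $3\theta,\ \theta_1-\theta,\ \theta_2-\theta,\ \theta_3-\theta$, which sum to $1$. This gives
$$1-\delta\le S^{3\theta}.\tag{10}$$

**Part (a).** We use the tensor power trick. The group $G^n$ is torsion-free. Applying Theorem 1 on $G^n$ to the $n$-fold tensor powers of $\mu_j^{2/3}$, with all exponents equal to $3/2$, gives
$$S^n\le\frac{\sqrt3}2+\frac14P^{2n/3}\qquad(n\ge1).$$
If $P=1$ there is nothing to prove. Otherwise choose $n=\lceil\log8/\log(1/P)\rceil$. Then $P^n\le1/8$, so
$$S^n\le\frac{\sqrt3}2+\frac1{16}<0.9286<\exp(-0.074).$$
Using $\log(1/P)\ge2(1-P)/(1+P)$ and $2<\log8<2.08$, we get
$$n(1-P)\le(1-P)+\frac{\log8}2(1+P)\le\log8<2.08 .$$
Hence $S\le\exp(-0.0355(1-P))$. By (10), $1-\delta\le\exp(-s)$, where $s=0.106\,\theta(1-P)<0.04$. Therefore
$$\delta\ge s(1-s/2)\ge0.98\,s\ge\theta(1-P)/10,$$
which is (3).

**Part (b).** Put $m=10\delta/\theta\le1/5$. By (a), $P\ge4/5$ and $\varepsilon_j^{p_j}\le m$. So each $\mu_j$ has a unique maximum point $z_j$, of mass at least $4/5$, and $\pi_3(z_1,z_2)\ge P\ge4/5$.

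Suppose $z_3\ne z_1z_2$. Then $\mu_3(z_1z_2)\le1/5$, so the term of $S$ at $(z_1,z_2)$ is at most $5^{-2/3}$. The other points carry $\pi_3$-mass at most $1/5$, so by Hölder they contribute at most $5^{-1/3}$. Thus $S<0.93$. But (10) and Bernoulli's inequality give $S\ge1-\delta/(3\theta)\ge149/150$. Hence $z_3=z_1z_2$.

Write $f_j=f_j(z_j)1_{\{z_j\}}+g_j$, so that $g_j(z_j)=0$ and $\|g_j\|_{p_j}=\varepsilon_j$. Expand $T$ into eight terms.

- The term with no $g_j$ has modulus
$$\prod_j(1-\varepsilon_j^{p_j})^{1/p_j}\le\prod_j\Bigl(1-\frac{\varepsilon_j^{p_j}}{p_j}\Bigr)\le1-\sum_j\frac{\varepsilon_j^{p_j}}{p_j}+3m^2 .$$
- The three terms with exactly one $g_j$ vanish, because $z_3=z_1z_2$.
- Let $\{i,j,k\}=\{1,2,3\}$. Since $p_i'\ge p_j$, the term containing exactly $g_i$ and $g_j$ has modulus at most
$$\|g_i\|_{p_i}\|g_j\|_{p_i'}\le\varepsilon_i\varepsilon_j\le m^{1/p_i+1/p_j}=m^{1+\theta_k}\le m^{1+\theta}.$$
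- By Young's inequality, the last term has modulus at most $\varepsilon_1\varepsilon_2\varepsilon_3\le m^2$.

Adding these bounds and using $m^2\le m^{1+\theta}$ gives (4).

**Part (c).** Fix $g\ne e$ and any $m_1,m_2,m_3\in[0,1/2]$. With $(k_1,k_2,k_3)=(1,2,4)$, let
$$f_j=(1-m_j)^{1/p_j}1_{\{e\}}+m_j^{1/p_j}1_{\{g^{k_j}\}}.$$
Then $\varepsilon_j^{p_j}=m_j$, and only $x=y=e$ contributes to $T$. Hence
$$\delta=1-\prod_j(1-m_j)^{1/p_j}=\sum_j\frac{m_j}{p_j}+O(\max_jm_j^2).$$
So no exponent on the left of (4) can be decreased, and no coefficient can be increased.

Next choose $k$ with $\theta_k=\theta$, and let $f_k=1_{\{e\}}$. If $k\in\{1,2\}$, let the other two functions be normalized indicators of $\{e,g\}$. If $k=3$, let them be normalized indicators of $\{e,g\}$ and $\{e,g^{-1}\}$. In each case $T=2^{-\theta}$ and $P=1/4$. Therefore $\delta/\theta\le\log2<3/4=1-P$. ∎

## 5. Proof of Theorem 3

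Here $G$ is arbitrary, and $\|\cdot\|$ denotes the $\ell^2$ norm. Put $\eta=3\delta/\theta$. We shall find a coset triple with
$$\|f_j-E_j\|_{p_j}\le4\,(64\eta)^{1/\max(2,p_j)}.\tag{11}$$
This suffices because $4\sqrt{192}<56$. If $\eta>1/64$, any coset triple satisfies (11), so assume $\eta\le1/64$.

After multiplying $f_1$ by a unimodular constant, we may assume $T=1-\delta$. Keep the notation $\mu_j,\pi_j$ of Section 4. Write $f_j=\omega_j\mu_j^{1/p_j}$ with $|\omega_j|=1$ everywhere, and define the unit vectors
$$\phi_j=\omega_j\mu_j^{1/2},\qquad\psi=\overline{\phi_3}.$$
Let $L_x\phi(z)=\phi(x^{-1}z)$ and $R_y\phi(z)=\phi(zy^{-1})$. These operators are unitary, with $L_{xg}=L_xL_g$ and $R_{gy}=R_yR_g$.

**Step 1. Most translates are close to $\psi$.**

On $G\times G$ put $u_j=\pi_j^{1/2}$, $w=\prod_ju_j^{\theta_j}$ and $\omega=\omega_1(x)\omega_2(y)\omega_3(xy)$. By (9), $T=\sum w^2\omega$. Pointwise,
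$$\sum_j\theta_ju_j^2-w^2\operatorname{Re}\omega=\sum_j\theta_j(u_j-w)^2+2w\Bigl(\sum_j\theta_ju_j-w\Bigr)+\frac12|w\omega-w|^2 .$$
The middle term on the right is nonnegative by the AM–GM inequality. Summing over $G\times G$ gives
$$\sum_j\|u_j-w\|^2+\|w\omega-w\|^2\le\delta/\theta .$$
So for $i=1,2$,
$$\|\omega u_3-u_i\|^2\le\bigl(\|u_3-w\|+\|w\omega-w\|+\|w-u_i\|\bigr)^2\le\eta .$$
Define
$$d_1(x)=\|\omega_1(x)L_x\phi_2-\psi\|,\qquad d_2(y)=\|\omega_2(y)R_y\phi_1-\psi\|.$$
The cases $i=2$ and $i=1$ of the last inequality say exactly that
$$\sum_x\mu_1(x)d_1(x)^2\le\eta,\qquad\sum_y\mu_2(y)d_2(y)^2\le\eta .\tag{12}$$

**Step 2. The subgroup.**

For unit vectors put $\angle(\xi,\zeta)=\arccos|\langle\xi,\zeta\rangle|\in[0,\pi/2]$. This is the Fubini–Study distance between the corresponding lines, so it satisfies the triangle inequality. Its sine is the distance from $\xi$ to $\mathbb C\zeta$. Set
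$$\alpha_1(g)=\angle(R_g\phi_1,\phi_1),\qquad\alpha_2(g)=\angle(L_g\phi_2,\phi_2),\qquad\alpha=\alpha_1+\alpha_2 .$$
Then $\alpha(e)=0$, $\alpha(g^{-1})=\alpha(g)$ and $\alpha(gh)\le\alpha(g)+\alpha(h)$. Comparing two translates with $\psi$ gives, for all $x,y,g$,
$$\sin\alpha_2(g)\le d_1(x)+d_1(xg),\qquad\sin\alpha_1(g)\le d_2(y)+d_2(gy).\tag{13}$$

Multiply the first inequality by $\sqrt{\mu_1(x)\mu_1(xg)}$ and sum over $x$. These weights sum to at least $\cos\alpha_1(g)$. By Cauchy–Schwarz and (12),
$$\cos\alpha_1(g)\sin\alpha_2(g)\le2\sqrt\eta .$$
The second inequality in (13), with weights $\sqrt{\mu_2(y)\mu_2(gy)}$, likewise gives $\cos\alpha_2(g)\sin\alpha_1(g)\le2\sqrt\eta$. Adding,
$$\sin\alpha(g)\le4\sqrt\eta\le\tfrac12\qquad\text{for every }g\in G.$$

Thus $\alpha$ takes no value in $(\pi/6,5\pi/6)$. By subadditivity, $H=\{g:\alpha(g)\le\pi/6\}$ is a subgroup. It is finite because $\langle L_g\phi_2,\phi_2\rangle\to0$ as $g$ leaves finite sets, as one sees by approximating $\phi_2$ by finitely supported functions. Moreover,
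$$\sin\alpha_2(h)\le4\sqrt\eta\quad(h\in H),\qquad\alpha_1(g)\ge\pi/3\quad(g\notin H).\tag{14}$$

**Step 3. The coset and the character.**

By (12) we can choose $x_0,y_0$ with $d_1(x_0)\le\sqrt\eta$ and $d_2(y_0)\le\sqrt\eta$. If $y\notin Hy_0$, then (13) and (14) give $d_2(y)\ge\sqrt3/2-1/8>1/\sqrt2$. Hence, by (12),
$$\mu_2(G\setminus Hy_0)\le2\eta.\tag{15}$$

Let $Q$ be the average, over $h\in H$, of the orthogonal projections onto the lines $\mathbb CL_h\phi_2$. It is a positive finite-rank operator of trace $1$, and it commutes with $L_h$ for $h\in H$. By (14), its largest eigenvalue satisfies
$$\lambda\ge\langle Q\phi_2,\phi_2\rangle\ge1-16\eta\ge3/4 .$$
So this eigenvalue is simple. A corresponding unit eigenvector $\xi$ is therefore an eigenvector of every $L_h$ with $h\in H$. That is, $\xi(hz)=\chi(h)\xi(z)$ for some homomorphism $\chi$ from $H$ to the unit circle. It follows that
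$$\lambda=\langle Q\xi,\xi\rangle=\frac1{|H|}\sum_{h\in H}|\langle\xi,L_h\phi_2\rangle|^2=|\langle\xi,\phi_2\rangle|^2 .$$
Hence $\|\phi_2-c\xi\|^2\le16\eta$ for some $c\in\mathbb C$. By (15), $\|\phi_2-c\,\xi1_{Hy_0}\|^2\le18\eta$.

The function $\xi1_{Hy_0}$ lies on the line spanned by the function $hy_0\mapsto\chi(h)$, extended by zero. Since $2-2\cos\beta\le2\sin^2\beta$ for $\beta\in[0,\pi/2]$, this line contains a unit vector $\zeta_2$ with $\|\phi_2-\zeta_2\|\le6\sqrt\eta$. Define
$$\zeta_3=\overline{\omega_1(x_0)L_{x_0}\zeta_2},\qquad\zeta_1=\overline{\omega_2(y_0)}\,R_{y_0}^{-1}\overline{\zeta_3}.$$
By the choice of $x_0$ and $y_0$,
$$\|\phi_3-\zeta_3\|\le7\sqrt\eta,\qquad\|\phi_1-\zeta_1\|\le8\sqrt\eta .$$

**Step 4. Return to $\ell^{p_j}$.**

Let $M_s(a)=a|a|^{s-1}$ for $a\in\mathbb C$, with $M_s(0)=0$. Then $f_j=M_{2/p_j}\circ\phi_j$. By construction, the functions $E_j=M_{2/p_j}\circ\zeta_j$ form a coset triple.

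Let $0<s\le2$, $|a|\ge|b|$, $a\ne0$, and $\rho=|b|/|a|$. Since $|\rho-\rho^s|\le1-\rho$,
$$|M_s(a)-M_s(b)|\le|a|^{s-1}|a-b|+|a|^s|\rho-\rho^s|\le2|a|^{s-1}|a-b|.$$
Take $s=2/p_j$. If $p_j\ge2$, then $s\le1$, and $|a|\ge|a-b|/2$ shows that the right side is at most $4|a-b|^s$. Thus
$$\|f_j-E_j\|_{p_j}\le4\|\phi_j-\zeta_j\|^{2/p_j}.$$
If $p_j<2$, Hölder's inequality gives
$$\|f_j-E_j\|_{p_j}\le2\,\bigl\|\max(|\phi_j|,|\zeta_j|)\bigr\|^{s-1}\,\|\phi_j-\zeta_j\|\le4\|\phi_j-\zeta_j\| .$$
Since $\|\phi_j-\zeta_j\|^2\le64\eta$, this proves (11).

**Optimality.** For $p_j\ge2$, use the first example in the proof of Theorem 2(c) on $\mathbb Z$, with only $m_j$ nonzero. Coset triples on $\mathbb Z$ consist of point masses, so the distance is at least $m_j^{1/p_j}$, while $\delta=O(m_j)$.

For $p_j<2$, take $G=\mathbb Z/2\mathbb Z$. Let $f_j$ be proportional to $(1+\sigma,1-\sigma)$, and let the other two functions be constant. As $\sigma\to0^+$ we have $\delta=O(\sigma^2)$. But $f_j$ is at distance at least a constant times $\sigma$ from every function whose modulus is constant on its support. ∎

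## 6. The Hausdorff–Young inequality

Theorem 2 also gives the sharp order in [3, Theorem 1.3], by the interpolation argument used there. The torus $\mathbb T^d$ carries its Haar probability measure.

**Corollary 6.** *Let $1<p<2$ and $\kappa=\min(4/p',\,4/p-2)$. If $\|f\|_{\ell^p(\mathbb Z^d)}=1$ and $\varepsilon^p=1-\|f\|_\infty^p$, then*
$$\frac{\kappa}{80}\,\varepsilon^p\le1-\|\widehat f\|_{L^{p'}(\mathbb T^d)}\le\varepsilon^p .$$

*Proof.* The upper bound follows from $\|\widehat f\|_{p'}\ge\|\widehat f\|_1\ge\|f\|_\infty\ge1-\varepsilon^p$.

For the lower bound we may assume by density that $f$ has finite support. Write $f=\omega\mu^{1/p}$ with $|\omega|=1$ and $\mu=|f|^p$. Let $p_0=1$ if $p\le4/3$, and $p_0=2$ otherwise. On the support of $f$ put
$$f_z=\omega\,\mu^{(1-z)/p_0+3z/4},$$
and put $f_z=0$ elsewhere. Then $0<\kappa\le1$ and $f_\kappa=f$.

On the line $\operatorname{Re}z=0$ we have $\|\widehat{f_z}\|_{p_0'}\le1$. On the line $\operatorname{Re}z=1$ we have $|f_z|^{4/3}=\mu$. There, Theorem 2(a) with exponents $(4/3,4/3,2)$ and duality give
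$$\|\widehat{f_z}\|_4^2=\|f_z*f_z\|_2\le1-\varepsilon^p/40 .$$
The three lines lemma now yields $\|\widehat f\|_{p'}\le(1-\varepsilon^p/40)^{\kappa/2}\le1-\kappa\varepsilon^p/80$. ∎

## References

1. W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).
2. H. J. Brascamp and E. H. Lieb, *Best constants in Young's inequality, its converse, and its generalization to more than three functions*, Adv. Math. 20 (1976).
3. M. Charalambides and M. Christ, *Near-extremizers of Young's inequality for discrete groups*, arXiv:1112.3716.
4. W. Dicks and S. V. Ivanov, *On the intersection of free subgroups in free products of groups*, Math. Proc. Cambridge Philos. Soc. 144 (2008).
5. T. Eisner and T. Tao, *Large values of the Gowers–Host–Kra seminorms*, arXiv:1012.3509.
6. J. J. F. Fournier, *Sharpness in Young's inequality for convolution*, Pacific J. Math. 72 (1977).
7. B. Green, F. Manners and T. Tao, *Sumsets and entropy revisited*, arXiv:2306.13403.
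8. B. Green and I. Z. Ruzsa, *Sum-free sets in abelian groups*, Israel J. Math. 147 (2005).
9. D. J. Grynkiewicz and R. Wang, *Pollard's theorem in general abelian groups*, arXiv:2601.17922.
10. Y. O. Hamidoune, *An isoperimetric method in additive theory*, J. Algebra 179 (1996).
11. Y. O. Hamidoune and O. Serra, *A note on Pollard's theorem*, arXiv:0804.2593.
12. J. H. B. Kemperman, *On complexes in a semigroup*, Indag. Math. 18 (1956).
13. V. F. Lev, *Linear equations over $\mathbb F_p$ and moments of exponential sums*, Duke Math. J. 107 (2001).
14. Z. Liu, *Shannon's problem on the monotonicity of entropy and a conjecture of Tao*, arXiv:2609.00399.
15. J. M. Pollard, *A generalisation of the theorem of Cauchy and Davenport*, J. London Math. Soc. (2) 8 (1974).
16. T. Satomi, *An inequality for the convolutions on unimodular locally compact groups and the optimal constant of Young's inequality*, arXiv:2204.00742.
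17. T. Tao, *Product set estimates for non-commutative groups*, Combinatorica 28 (2008).
18. T. Tao, *Sumset and inverse sumset theory for Shannon entropy*, Combin. Probab. Comput. 19 (2010).
19. J. Wu and F. Yang, *Sharp Young inequalities on locally compact groups*, arXiv:2612.03250.
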